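# Automorphic growth of virtually abelian, solvable and linear groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The automorphic growth of a finitely generated group counts the automorphism orbits that meet the ball of radius $n$. We determine it for every virtually abelian group: it is polynomial, of degree given by an explicit character formula. We also prove that it is exponential for every solvable group and every linear group of characteristic zero that is not virtually nilpotent. Finally, we show that the rate $n^2\log n$ and intermediate rates occur, and that Thompson's group $F$ has exponential automorphic growth. This answers four questions of Elliott, Evetts and Levine, and settles their other three for solvable groups and for linear groups of characteristic zero.

## 1. Introduction

Let $G$ be a finitely generated group and $B_G(n)$ the ball of radius $n$ in a word metric. The *automorphic growth function* $\alpha_G(n)$ is the number of $\operatorname{Aut}(G)$-orbits meeting $B_G(n)$. Write $f\preceq g$ if $f(n)\le Cg(Cn)$ for some $C$ and all large $n$, and $f\asymp g$ if $f\preceq g\preceq f$. Call $f$ *exponential* if $f\asymp2^n$.

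### Previous results

Elliott, Evetts and Levine [EEL] introduced $\alpha_G$. To our knowledge, their results are the best available.

* They classify $\alpha_G$ for virtually abelian groups of rank at most $2$. In arbitrary rank $m$, they prove linear growth when $G$ acts by $\pm1$ on a finite-index normal subgroup $\mathbb Z^m$, and they give examples of each degree $1,\dots,m$.
* They show that $\alpha_G$ is quadratic for the Heisenberg group.
* They show that $\alpha_G$ is exponential for non-abelian free groups, for $\mathrm{SL}_m(\mathbb Z)$ with $m\geq3$, and for Thompson's groups $T$ and $V$.

More is known about conjugacy growth, which is an upper bound for $\alpha_G$. Unless the group is virtually nilpotent, conjugacy growth is uniformly exponential for solvable groups (Breuillard–Cornulier [BC]) and for linear groups (Breuillard–Cornulier–Lubotzky–Meiri [BCLM]). This gives exponential automorphic growth when $\operatorname{Out}(G)$ is finite [EEL]. Hull's proof of exponential conjugacy growth in the polycyclic case [Hu] uses divisibility in a free abelian subgroup, and also adapts to automorphism orbits.

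### New results

Our first theorem extends the classification in [EEL] from rank $2$ to all ranks.

**Theorem A.** *Let $A$ be a free abelian normal subgroup of finite index in a finitely generated group $G$. For each irreducible complex character $\chi$ of $G/A$, let $m_\chi$ be its multiplicity in $A\otimes\mathbb C$. Then*
$$\alpha_G(n)\asymp n^{d},\qquad d=\sum_\chi \chi(1)\min\{\chi(1),m_\chi\}.$$

For example, $(\mathbb Z^k)^j\rtimes S_k$ has $d=1+(k-1)\min\{k-1,j\}$.

Our second theorem replaces the results on free groups and $\mathrm{SL}_m(\mathbb Z)$ by a general criterion.

**Theorem B.** *Let $G$ be finitely generated. Suppose that a finite-index subgroup of $G$ has a quotient that is not virtually nilpotent and is either solvable or linear over a field of characteristic zero. Then $\alpha_G$ is exponential.*

There is no hypothesis on $\operatorname{Aut}(G)$, and the kernel of the quotient map need not be characteristic. The theorem applies, for example, to all groups that virtually surject onto a non-abelian free group, to mapping class groups of positive genus, to $\operatorname{Aut}(F_r)$ and $\operatorname{Out}(F_r)$ for $r\ge2$, and to lamplighter groups.

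**Corollary C.** *Let $G$ be an infinite finitely generated group that is virtually solvable or linear in characteristic zero.*

1. *If $G$ is virtually nilpotent, then $\alpha_G$ is polynomially bounded. Otherwise $\alpha_G$ is exponential.*
2. *If $G$ has a finite-index normal subgroup $\mathbb Z^m$ on which every element acts as $\pm1$, then $\alpha_G\asymp n$. Otherwise $\alpha_G\succeq n^2$.*

**Theorem D.**

1. *There is a virtually nilpotent group with $\alpha_G\asymp n^2\log n$.*
2. *The first Grigorchuk group has intermediate automorphic growth.*
3. *Thompson's group $F$ has exponential automorphic growth.*

Theorem A answers Question 8.3 of [EEL], and Theorem D answers Questions 8.1, 8.2 and 8.7. Corollary C shows that the examples sought in Questions 8.4–8.6 cannot be virtually solvable or linear in characteristic zero. We do not treat general linear groups in positive characteristic, and we claim no uniformity in the generating set.

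The main new idea for Theorem B is that the set of *critical values* of the word map $\rho\mapsto\rho(g)$ on a representation variety depends only on the automorphism orbit of $g$.

### Finite index

Maps act on the left. Implied constants never depend on $n$. We often use the fact that if $\Omega'\le\Omega$ has index $j$, then every $\Omega$-orbit is a union of at most $j$ orbits of $\Omega'$.

**Lemma 1.** *If $H$ has finite index in $G$, then $\alpha_H\preceq\alpha_G$.*

*Proof.* The group $G$ has finitely many subgroups of each finite index. So the stabiliser of $H$ in $\operatorname{Aut}(G)$ has finite index, say $j$. Each $\operatorname{Aut}(G)$-orbit therefore meets at most $j$ orbits of $\operatorname{Aut}(H)$. Finally, $B_H(n)\subseteq B_G(Cn)$. ∎

## 2. Virtually abelian groups

Replace $A$ by the intersection of all subgroups of index $[G:A]$. This makes $A$ characteristic and does not change the $G$-module $V=A\otimes\mathbb Q$. Put $\Phi=G/A$ and $q=|\Phi|$, and fix a $\Phi$-invariant norm on $V\otimes\mathbb R$.

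For a full lattice $A'\subset V$, let $U(A')$ be its group of automorphisms whose linear extensions commute with $\Phi$. Let $\beta_{A'}(n)$ count the $U(A')$-orbits in $A'$ that contain a vector of norm at most $n$.

Up to $\asymp$, this function is independent of the norm. It is also independent of $A'$. Indeed, each of two lattices contains an integer multiple of the other, and the intersection of their groups $U(\cdot)$ has finite index in both.

**Lemma 2.** $\alpha_G\asymp\beta_A$.

*Proof.* The automorphisms acting trivially on $\Phi$ have finite index in $\operatorname{Aut}(G)$, and they restrict to elements of $U(A)$. Hence $\beta_A\preceq\alpha_G$.

For the converse we use the transfer. Write $\bar g=gA$, choose a set-theoretic section $s:\Phi\to G$, and define
$$\tau(g)=\sum_{x\in\Phi} g\,s(x)\,s(\bar gx)^{-1}\in A,$$
where the sum is taken in $A$. Then $\tau(gh)=\tau(g)+g\cdot\tau(h)$, and $\tau(a)=qa$ for $a\in A$. It follows that $\|\tau(g)\|\le C|g|$. Since $\tau(ag)=qa+\tau(g)$, the pair $(\tau(g),\bar g)$ determines $g$.

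The subgroup $U_q\le U(A)$ of elements congruent to $1$ modulo $q$ has finite index. Write $u\in U_q$ as $1+qe$, where $e$ is a $\Phi$-endomorphism of $A$, and set
$$\varphi_u(g)=e(\tau(g))\,g.$$
The cocycle identity shows that $\varphi_u$ is a homomorphism. It induces $u$ on $A$ and the identity on $\Phi$, so it is an automorphism. Moreover, $\tau(\varphi_u(g))=u\tau(g)$.

Thus $g$ and $h$ lie in the same automorphism orbit whenever $\bar g=\bar h$ and $\tau(h)\in U_q\tau(g)$. This gives $\alpha_G(n)\le q\,[U(A):U_q]\,\beta_A(Cn)$. ∎

**Lemma 3.** *Let $\mathcal O$ be a maximal order in a division algebra $D$ of dimension $\delta$ over $\mathbb Q$. Let $\mathrm{GL}_m(\mathcal O)$ act by left multiplication on the $m\times\ell$ matrices over $\mathcal O$. The number of orbits containing a matrix of norm at most $n$ is $\asymp n^{\delta\ell\min\{\ell,m\}}$.*

*Proof.* Use the Euclidean norms given by a $\mathbb Z$-basis of $\mathcal O$. There is a constant $\kappa$ with $\|az\|\le\kappa\|a\|\|z\|$ for $a\in D$ and $z\in D^\ell$. A matrix with rows $v_1,\dots,v_m$ defines a surjection of left modules
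$$\mathcal O^m\to L=\sum_j\mathcal Ov_j\subseteq\mathcal O^\ell.$$
The module $L$ depends only on the orbit.

*Lower bound.* Put $r=\min\{\ell,m\}$ and fix $0<\varepsilon<\min\{1/4,1/(2\kappa r)\}$. Let $e_1,\dots,e_\ell$ be the standard basis. Take $v_j=0$ for $j>r$, and
$$v_j=ne_j+z_j,\qquad z_j\in\mathcal O^\ell,\quad\|z_j\|\le\varepsilon n\qquad(j\le r).$$
For $0\ne a\in\mathcal O^r$ we have $\|\sum a_jv_j\|\ge n\|a\|(1-\kappa r\varepsilon)\ge n/2$. Corresponding rows of two such matrices differ by a vector of norm less than $n/2$. So if the matrices have the same $L$, they are equal. We obtain $\asymp n^{\delta\ell r}$ orbits with representatives of norm $O(n)$.

*Upper bound.* Maximal orders are hereditary [Re, Theorem 21.4], so the surjection $\mathcal O^m\to L$ splits. Two matrices with the same $L$ and isomorphic kernels therefore lie in the same orbit. By the Jordan–Zassenhaus theorem [Re, Theorem 26.4], submodules of $\mathcal O^m$ have finitely many isomorphism types. It thus suffices to count the modules $L$.

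Let $r=\dim_D DL\le\min\{\ell,m\}$. For $i=1,\dots,r$, choose a shortest vector $w_i\in L$ outside $Dw_1+\dots+Dw_{i-1}$. Some row $v_j$ lies outside this subspace, so $\|w_i\|\le n$. The subspace has rational dimension $(i-1)\delta$. Hence the successive minima $\mu_j$ of the $\mathbb Z$-lattice $L$ satisfy $\mu_j\ge\|w_i\|$ for $j>(i-1)\delta$.

Put $L_0=\bigoplus\mathcal Ow_i$. Hadamard's inequality and Minkowski's second theorem give
$$\operatorname{covol}(L_0)\le C\prod_{i=1}^r\|w_i\|^\delta\le C\prod_{j=1}^{r\delta}\mu_j\le C'\operatorname{covol}(L).$$
So $[L:L_0]$ is bounded, and $(w_1,\dots,w_r)$ determines $L$ up to boundedly many choices. There are $O(n^{\delta\ell r})$ such tuples. ∎

*Proof of Theorem A.* Write $V=\bigoplus S_i^{m_i}$, with the $S_i$ pairwise non-isomorphic simple $\mathbb Q\Phi$-modules. Put $D_i=\operatorname{End}_\Phi(S_i)$ and $\delta_i=\dim_{\mathbb Q}D_i$, and identify $S_i$ with $D_i^{\ell_i}$ as a left $D_i$-space. The centraliser of $\Phi$ in $\mathrm{GL}(V)$ is $\prod\mathrm{GL}_{m_i}(D_i)$.

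Choose maximal orders $\mathcal O_i\subset D_i$. The lattice $A'=\bigoplus(\mathcal O_i^{\ell_i})^{m_i}$ has $U(A')=\prod\mathrm{GL}_{m_i}(\mathcal O_i)$. By Lemmas 2 and 3, $\alpha_G\asymp n^d$ with
$$d=\sum_i\delta_i\ell_i\min\{\ell_i,m_i\}.$$
Write $\delta_i=f_is_i^2$, where $f_i$ is the degree of the centre of $D_i$. Then $S_i\otimes\mathbb C$ has $f_i$ distinct irreducible constituents, each of dimension $s_i\ell_i$ and multiplicity $s_i$. Each has multiplicity $s_im_i$ in $V\otimes\mathbb C$. Together they contribute $f_is_i^2\ell_i\min\{\ell_i,m_i\}$ to the sum in Theorem A, so the two formulas agree. ∎

## 3. Zariski-dense representations

Let $k=\overline{\mathbb Q}$. Let $\mathbf H$ be a connected simple algebraic group of adjoint type, split over $\mathbb Q$, with Lie algebra $\mathfrak h$ and dimension $N$. The adjoint representation is irreducible and embeds $\mathbf H$ as a closed subvariety of $\operatorname{End}(\mathfrak h)$. Varieties are reduced and are identified with their $k$-points.

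**Theorem 4.** *Suppose that a finitely generated group $G$ has a homomorphism with Zariski-dense image to $\mathbf H(E)$, where $E$ is algebraically closed of characteristic zero. Then $\alpha_G$ is exponential.*

By the Tits alternative [Ti], Zariski-dense subgroups of $\mathbf H(E)$ contain non-abelian free subgroups.

The *degree* of a closed subset of affine space is the sum of the degrees of its irreducible components. We use three standard facts from Bézout theory (see [He]).

* A subset of $k^e$ defined by polynomials of degree at most $D$ has degree at most $D^e$.
* Taking the closure of the image under a linear projection does not increase degree.
* A closed set of degree $D$ is the common zero set of polynomials of degree at most $D$.

### 3.1. Balls escape hypersurfaces of small degree

Results like the next lemma are known; see [BCLM, BB]. We include a proof, which begins with the escape argument of Eskin, Mozes and Oh [EMO].

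**Lemma 5.** *Let $\Gamma\le\mathbf H$ be finitely generated and Zariski dense. There is $c>0$ such that, for all large $n$, every polynomial vanishing on $B_\Gamma(n)$ but not on all of $\mathbf H$ has degree at least $\exp(cn)$.*

*Proof.* By density there is a finite set $\Sigma\subseteq\Gamma$ such that the operators $x\mapsto\sigma^{-1}x\sigma$ on $\operatorname{End}(\mathfrak h)$, for $\sigma\in\Sigma$, span the same space as those for all $\sigma\in\mathbf H$. Fix $r$ with $\Sigma\subseteq B_\Gamma(r)$, and fix a free subgroup $\Gamma_0\le\Gamma$ of rank two.

Suppose that $f$ vanishes on $B_\Gamma(Nn)$ but not on $\mathbf H$. Let $D$ be the maximum of $\deg f$ and the degrees of a fixed set of equations for $\mathbf H$. Put $m=D^{N^2}$. It suffices to bound $m$ from below exponentially in $n$.

For $0\le j\le N$ set
$$Z_j=\{h\in\mathbf H: f(\gamma h)=0\text{ for all }\gamma\in B_\Gamma(jn)\}.$$
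These sets decrease, contain $1$, and have dimension less than $N$. Each has at most $m$ components. Choose $j$ with $\dim Z_j=\dim Z_{j+1}$, and a component $W$ of $Z_{j+1}$ of that dimension. For $\gamma\in B_\Gamma(n)$, the set $\gamma W$ is a component of $Z_j$. Hence $B_\Gamma(n)$ meets at most $m$ left cosets of the proper closed subgroup $J=\{h:hW=W\}$.

If $J$ is finite, then $\Gamma_0$ injects into $\mathbf H/J$. So $m\ge|\Gamma_0\cap B_\Gamma(n)|$, which grows exponentially.

Otherwise $\mathfrak j=\operatorname{Lie}J$ is a nonzero proper subspace of $\mathfrak h$, with at most $m$ translates under $B_\Gamma(n)$. Suppose that $h\in\mathbf H$ preserves $\sigma\mathfrak j$ for all $\sigma\in\Sigma$. Then $\sigma^{-1}h\sigma$ lies in the linear space $\{x:x\mathfrak j\subseteq\mathfrak j\}$ for all $\sigma\in\Sigma$, and hence for all $\sigma\in\mathbf H$. So $h$ lies in the normal core of the stabiliser of $\mathfrak j$. That stabiliser is a proper closed subgroup, so $h=1$.

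The map $\gamma\mapsto(\gamma\sigma\mathfrak j)_{\sigma\in\Sigma}$ is therefore injective. This gives $m^{|\Sigma|}\ge|B_\Gamma(n-r)|$, which again grows exponentially. ∎

### 3.2. Critical values

Let $X=\operatorname{Hom}(G,\mathbf H)$, with its reduced structure. It is an affine variety defined over $\mathbb Q$. As coordinates we use the matrix entries of the images of a finite symmetric generating set. Let $X^{\rm sm}$ be the smooth locus, which is dense and open.

For $g\in G$, let $w_g:X\to\mathbf H$ be the map $\rho\mapsto\rho(g)$. Define
$$\operatorname{Crit}(g)=\{\rho(g):\rho\in X^{\rm sm},\ d_\rho w_g\text{ is not surjective}\}.$$

**Lemma 6.** *The set $\operatorname{Crit}(g)$ depends only on the automorphism orbit of $g$. There are constants $C,e$ such that, for $n\ge1$ and $g\in B_G(n)$, some polynomial of degree at most $Cn^e$ vanishes on $\operatorname{Crit}(g)$ but not on all of $\mathbf H$.*

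*Proof.* For $\varphi\in\operatorname{Aut}(G)$, the map $\varphi^*:\rho\mapsto\rho\circ\varphi$ is an automorphism of $X$, and $w_{\varphi(g)}=w_g\circ\varphi^*$. This proves the first assertion.

Fix generators $\xi_1,\dots,\xi_l$ of the module of derivations of $k[X]$. They span the tangent space at every smooth point. So a smooth point is critical for $w_g$ exactly when all $N\times N$ minors of the matrix with rows $\xi_iw_g$ vanish there. These minors, and the entries of $w_g$, are given by polynomials of degree $O(n)$.

Consider the closed set of pairs $(\rho,w_g(\rho))$ at which the minors vanish. It has degree $O(n^e)$, where $e$ is the dimension of the ambient affine space. Keep the components that meet $X^{\rm sm}\times\mathbf H$, and project to $\mathbf H$. The closure of the image is $\overline{\operatorname{Crit}(g)}$, which therefore has degree $O(n^e)$. By the algebraic Sard theorem [Ha, Proposition III.10.6], it has dimension less than $N$. The required polynomial now exists by the third fact about degrees. ∎

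### 3.3. A common critical point

**Proposition 7.** *Under the hypothesis of Theorem 4, there are $\rho\in X^{\rm sm}$ and a finitely generated subgroup $L\le G$ such that $\rho(L)$ is Zariski dense and $\rho(g)\in\operatorname{Crit}(g)$ for every $g\in L$.*

*Proof.* **Step 1: an open set of dense representations.** By Jordan's theorem there is $j\ge1$ such that all finite subgroups of $\mathrm{GL}_N(k)$ satisfy the law $[x^j,y^j]=1$. The given representation $\rho_0$ has two properties:

* the images of certain elements $g_1,\dots,g_{N^2}$ span the full matrix algebra, by Burnside's theorem;
* $\rho_0([a^j,b^j])\ne1$ for certain $a,b\in G$.

For these fixed group elements, both conditions are open and defined over $\mathbb Q$. By the Nullstellensatz they define a nonempty open subset of $X$. For $\rho$ in this subset, the Lie algebra of $\overline{\rho(G)}$ is nonzero and $\rho(G)$-invariant, so it equals $\mathfrak h$. Thus there is a nonempty irreducible open set $X^\circ\subseteq X^{\rm sm}$ consisting of Zariski-dense representations.

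**Step 2: choosing $\rho$.** Identify the tangent spaces of $\mathbf H$ with $\mathfrak h$ by right translation. A vector $v\in T_\rho X$ is determined by the function $c(g)=d_\rho w_g(v)$, which is a cocycle:
$$c(gh)=c(g)+\rho(g)c(h).$$
We regard $T_\rho X$ as a space of cocycles, and put
$$T^0_\rho=\{c\in T_\rho X: c\text{ vanishes on }\ker\rho\}.$$
Call a nonempty smooth irreducible locally closed subvariety $Y\subseteq X^\circ$ *admissible* if $T^0_\rho\subseteq T_\rho Y$ for all $\rho\in Y$. The set $X^\circ$ is admissible. Choose an admissible $Y$ of least dimension.

We claim that no map $w_g|_Y$ has surjective differential at any point. Suppose otherwise. Then $w_g$ is a smooth morphism on a nonempty open set $Y_1\subseteq Y$, so $w_g(Y_1)$ is open. Elements of finite order are dense in $\mathbf H$, because they are dense in every maximal torus. Hence $w_g(Y_1)$ meets the conjugacy class $\mathcal C$ of an element of finite order $m$.

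The class $\mathcal C$ is smooth, has positive codimension, and has tangent space $(1-h)\mathfrak h$ at $h$. Let $Y'$ be a component of $Y_1\cap w_g^{-1}(\mathcal C)$. Then $Y'$ is smooth, $\dim Y'<\dim Y$, and for $\rho\in Y'$,
$$T_\rho Y'=\{c\in T_\rho Y:c(g)\in(1-\rho(g))\mathfrak h\}.$$
If $\rho\in Y'$ and $c\in T^0_\rho$, then $g^m\in\ker\rho$, so
$$0=c(g^m)=(1+\rho(g)+\dots+\rho(g)^{m-1})c(g).$$
In characteristic zero this implies $c(g)\in(1-\rho(g))\mathfrak h$. Thus $Y'$ is admissible. This contradicts minimality and proves the claim.

Fix any $\rho\in Y$, and write $T=T_\rho X$, $T^0=T^0_\rho$ and $\Gamma=\rho(G)$. The claim gives
$$\{c(g):c\in T^0\}\ne\mathfrak h\qquad\text{for all }g\in G.\tag{1}$$
It remains to find a large subgroup on which a complement of $T^0$ vanishes.

**Step 3: descent to the trace field.** Let $K$ be the number field generated by the traces of the elements of $\Gamma$ on $\mathfrak h$. We use the standard descent to this field (compare Vinberg [Vi]), keeping track of $T$.

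For $\sigma\in\operatorname{Gal}(k/K)$, the irreducible representations $\sigma\circ\rho$ and $\rho$ have the same character, so they are conjugate in $\mathrm{GL}(\mathfrak h)$. Both images are dense in $\mathbf H$. Hence there is a unique algebraic automorphism $a_\sigma$ of $\mathbf H$ with $a_\sigma\circ\sigma\circ\rho=\rho$.

By uniqueness, the maps $\vartheta_\sigma=da_\sigma\circ\sigma$ form a semilinear Galois action on $\mathfrak h$. This action commutes with $\Gamma$. It is continuous, because $a_\sigma=1$ whenever $\sigma$ fixes the matrix entries of $\Gamma$. Moreover, $c\mapsto\vartheta_\sigma\circ c$ preserves $T$. Indeed, $\sigma$ carries $T_\rho X$ to $T_{\sigma\circ\rho}X$, and $a_\sigma$ induces an automorphism of $X$ that carries $\sigma\circ\rho$ to $\rho$.

By Galois descent, the fixed space $\mathfrak h_K$ is a $\Gamma$-invariant $K$-form of $\mathfrak h$, and $T$ is spanned by cocycles with values in $\mathfrak h_K$. Choose such cocycles $c_1,\dots,c_s$ whose images form a basis of $T/T^0$.

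Let $\mathcal A$ be the $\mathbb Q$-span of $\Gamma$. We show that
$$\mathcal A=\operatorname{End}_K(\mathfrak h_K).\tag{2}$$
Burnside's theorem gives $K\mathcal A=\operatorname{End}_K(\mathfrak h_K)$. Hence a product of two nonzero ideals of $\mathcal A$ is nonzero. As $\mathcal A$ is finite-dimensional, it is simple. Its centre is a subfield $K_0\subseteq K$. The surjection $\mathcal A\otimes_{K_0}K\to\operatorname{End}_K(\mathfrak h_K)$ has simple domain, so it is an isomorphism. The traces of elements of $\Gamma$ are therefore reduced traces in $\mathcal A$, and lie in $K_0$. Thus $K_0=K$, which proves (2).

**Step 4: constructing $L$.** Put $\mathbf c=(c_1,\dots,c_s):G\to\mathfrak h_K^s$ and $M=\mathbf c(\ker\rho)$. On $\ker\rho$ the map $\mathbf c$ is a homomorphism, and $\mathbf c(gxg^{-1})=\rho(g)\mathbf c(x)$ for $x\in\ker\rho$. So $M$ is a $\mathbb Z\Gamma$-module.

By (2), $\mathbb QM=\mathfrak h_K\otimes_K W$ for some subspace $W\subseteq K^s$. If $W$ were proper, a nontrivial linear combination of the $c_i$ would vanish on $\ker\rho$, and so would lie in $T^0$. Hence $\mathbb QM=\mathfrak h_K^s$.

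Choose an integer $b\ge1$ such that $\mathbf c$ maps the generators of $G$ into $b^{-1}M$. The cocycle identity gives $\mathbf c(G)\subseteq b^{-1}M$. Since $M$ is torsion-free of finite rank, $b^{-1}M/M$ is finite. The group $G$ acts on this finite set by $g*v=\mathbf c(g)+\rho(g)v$. Thus the stabiliser $G_1=\mathbf c^{-1}(M)$ of $0$ has finite index in $G$.

Let $h_1,\dots,h_l$ generate $G_1$. Choose $x_i\in\ker\rho$ with $\mathbf c(x_i)=-\mathbf c(h_i)$, and set
$$L=\langle x_1h_1,\dots,x_lh_l\rangle.$$
The cocycle $\mathbf c$ vanishes on these generators, hence on $L$. The group $\rho(L)=\rho(G_1)$ has finite index in $\Gamma$, so it is Zariski dense. For $g\in L$, the image of $d_\rho w_g$ is
$$\{c(g):c\in T\}=\{c(g):c\in T^0\},$$
which is a proper subspace by (1). ∎

*Proof of Theorem 4.* Take $\rho$ and $L$ from Proposition 7, and choose $C$ with $B_L(n)\subseteq B_G(Cn)$. For each automorphism orbit meeting $B_G(Cn)$, choose a polynomial as in Lemma 6. Their product has degree $O(n^e\alpha_G(Cn))$. It does not vanish identically on the irreducible variety $\mathbf H$. By Proposition 7 it vanishes on $\rho(B_L(n))$, which is the ball of radius $n$ in $\rho(L)$. Lemma 5 now shows that $\alpha_G(Cn)\ge c'n^{-e}\exp(cn)$ for large $n$, with $c,c'>0$. ∎

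## 4. Affine representations

Write $\operatorname{Aff}(K)=K\rtimes K^\times$.

**Theorem 8.** *Suppose that a finitely generated group $G$ has a homomorphism $\pi:G\to\operatorname{Aff}(K)$ whose image is not virtually nilpotent, where $K$ is any field. Then $\alpha_G$ is exponential.*

Let $\mathcal F_n$ be the set of the $2^n-1$ nonzero polynomials of degree less than $n$ with coefficients in $\{0,1\}$.

**Lemma 9.** *Let $R$ be a normal domain that is finitely generated as a ring, and let $t\in R$. If $f\in\mathcal F_n$ and $f(t)\ne0$, then $f(t)$ lies in $O(n)$ primes of height one.*

*Proof.* Choose elements of $R$ forming a transcendence basis of $\operatorname{Frac}R$ over the prime field. They generate a polynomial ring $R_0$ over $\mathbb Z$ or $\mathbb F_p$. Let $\delta=[\operatorname{Frac}R:\operatorname{Frac}R_0]$, and let $T$ be the matrix of multiplication by $t$ in a fixed basis of this extension. Choose $0\ne b\in R_0$ so that $R[1/b]$ is integral over $R_0[1/b]$ and $bT$ has entries in $R_0$.

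Only finitely many height-one primes of $R$ contain $b$. Any other lies over a height-one prime of the factorial ring $R_0[1/b]$, and at most $\delta$ lie over the same one. If such a prime contains $f(t)$, the prime below it contains the norm $\det f(T)$.

Now $b^{\delta n}\det f(T)$ is a nonzero polynomial in $R_0$ of degree $O(n)$. In characteristic zero its coefficients have absolute value at most $\exp(O(n))$. In either characteristic it therefore has $O(n)$ prime factors. ∎

*Proof of Theorem 8.* Let $\chi:G\to K^\times$ be the linear part of $\pi$. The image of $\pi$ is non-abelian, and the image of $\chi$ is infinite. So some commutator maps to a translation by $b\ne0$, and some $t\in G$ has $\theta=\chi(t)$ of infinite order. We use only these two properties.

**Step 1: specialisation.** We may assume that $K$ is a global field. To see this, let $R_1$ be the finitely generated ring generated by $b^{-1}$ and the coefficients of $\pi(G)$. It suffices to map $R_1$ to a global field so that $\theta$ keeps infinite order.

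* In characteristic $p$, the element $\theta$ is transcendental. Take a residue field at a maximal ideal of the finitely generated $\mathbb F_p(\theta)$-algebra generated by $R_1$.
* In characteristic zero with $\theta$ algebraic, take any homomorphism $R_1\to\overline{\mathbb Q}$.
* In characteristic zero with $\theta$ transcendental, Chevalley's theorem gives a homomorphism $R_1\to\overline{\mathbb Q}$ sending $\theta$ to a large integer.

By Kronecker's theorem, $|\theta|>1$ for some absolute value of $K$. Replace $t$ by a power so that $|\theta|\ge2$. Then the values $f(\theta)$, for $f\in\mathcal F_n$, are nonzero and pairwise distinct.

**Step 2: an equivariant ideal.** Let $\Lambda=\mathbb Z[G/G']$ and $M=G'/G''$. Then $M$ is a finitely generated $\Lambda$-module, on which $\operatorname{Aut}(G)$ acts semilinearly. Let $\mathfrak q_0$ be the kernel of the ring homomorphism $\Lambda\to K$ induced by $\chi$. The map $\pi$ induces a nonzero $\Lambda$-linear map $M\to K$, so $\operatorname{Ann}M\subseteq\mathfrak q_0$.

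Choose a prime $P\subseteq\mathfrak q_0$ minimal over $\operatorname{Ann}M$. There are finitely many minimal primes, so the stabiliser $\Omega$ of $P$ has finite index in $\operatorname{Aut}(G)$. Let $R$ be the normalisation of $\Lambda/P$. It is finite over $\Lambda/P$, and $\Omega$ acts on it. Choose a prime $\mathfrak q$ of $R$ over $\mathfrak q_0/P$. The field $K'=\operatorname{Frac}(R/\mathfrak q)$ is a finite extension of $\operatorname{Frac}\chi(\Lambda)$, so it is a global field.

For $y\in M$ define an ideal of $R$ by
$$I(y)=\{\lambda(y):\lambda\in\operatorname{Hom}_\Lambda(M,R)\}.$$
For $a\in\Lambda$ and $\varphi\in\Omega$ we have
$$I(ay)=aI(y),\qquad I(\varphi y)=\varphi(I(y)).\tag{3}$$
Since $P$ lies in the support of $M$, Nakayama's lemma gives $M\otimes_\Lambda\operatorname{Frac}R\ne0$. Clearing denominators in a nonzero linear functional, we find $x_0\in M$ with $I(x_0)\ne0$.

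**Step 3: marking $\mathfrak q$ by divisors.** Choose $r_1,\dots,r_h\in\Lambda\setminus P$ whose images generate $\mathfrak q_0/P$, allowing $h=0$. Put $x=r_1\cdots r_hx_0$ and $J=I(x)\neq0$. Let $\mathcal P$ be the finite set of height-one primes of $R$ containing $J$. Let $\Omega_1\le\Omega$ be the subgroup that stabilises every member of $\mathcal P$.

For each $i$, choose a prime $\mathfrak p_i\subseteq\mathfrak q$ minimal over $r_iR$. It has height one and contains $J$, so $\mathfrak p_i\in\mathcal P$. Every prime between $\sum\mathfrak p_i$ and $\mathfrak q$ lies over $\mathfrak q_0/P$, and so equals $\mathfrak q$ by incomparability. Thus $\mathfrak q$ is a minimal prime over an $\Omega_1$-invariant ideal, and its $\Omega_1$-orbit is finite.

A global field has only finitely many automorphisms. Hence some finite-index subgroup $\Omega_2\le\Omega_1$ stabilises $\mathfrak q$ and acts trivially on $R/\mathfrak q$.

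**Step 4: counting.** Let $\tilde x\in G'$ lift $x$. For $f(z)=\sum\varepsilon_iz^i\in\mathcal F_n$, the element $f(t)x\in M$ lifts to
$$\tilde x^{\varepsilon_0}t\,\tilde x^{\varepsilon_1}t\cdots t\,\tilde x^{\varepsilon_{n-1}}t^{1-n},$$
which has length $O(n)$. It suffices to show that each $\Omega$-orbit contains $f(t)x$ for only polynomially many $f\in\mathcal F_n$.

Fix $f\in\mathcal F_n$. For each $g\in\mathcal F_n$ with $g(t)x\in\Omega\cdot f(t)x$, choose $\varphi_g\in\Omega$ sending $g(t)x$ to $f(t)x$. By (3), $\varphi_g$ maps $\mathcal P$ into the set of height-one primes containing $f(t)J$. This set has $O(n)$ elements by Lemma 9. So the $\varphi_g$ lie in $O(n^{|\mathcal P|})$ left cosets of $\Omega_1$, and hence in $O(n^{|\mathcal P|})$ left cosets of $\Omega_2$.

Suppose that $\varphi_{g_1}$ and $\varphi_{g_2}$ lie in the same left coset of $\Omega_2$. Put $\psi=\varphi_{g_2}^{-1}\varphi_{g_1}\in\Omega_2$. By (3),
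$$\psi(g_1(t))\,\psi(J)=g_2(t)J.$$
Since $\psi$ stabilises each member of $\mathcal P$, the ideals $J$ and $\psi(J)$ have the same valuation at every height-one prime. The same is then true of $\psi(g_1(t))$ and $g_2(t)$. As $R$ is normal, their ratio is a unit of $R$. Reducing modulo $\mathfrak q$ gives
$$g_1(\theta)/g_2(\theta)\in(R/\mathfrak q)^\times.$$

The finitely generated ring $R/\mathfrak q$ lies in the ring of $S$-integers of $K'$, for a fixed finite set $S$ of places. So this ratio is an $S$-unit, and its logarithmic height is $O(n)$. The logarithmic map on $S$-units has finite kernel and discrete image, so there are $O(n^{|S|})$ such units.

Since $g\mapsto g(\theta)$ is injective, each coset accounts for $O(n^{|S|})$ polynomials. Each orbit therefore accounts for $O(n^{|\mathcal P|+|S|})$ of them, as required. ∎

## 5. Proofs of Theorem B and Corollary C

We use the following consequence of work of Groves [Gro]; see Breuillard [Bre]. The same reduction is used for conjugacy growth in [BC].

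> A finitely generated solvable group that is not virtually nilpotent has a finite-index subgroup admitting a homomorphism to $\operatorname{Aff}(K)$, for some field $K$, whose image is not virtually nilpotent.

*Proof of Theorem B.* By Lemma 1 we may pass to finite-index subgroups. If the given quotient is virtually solvable, apply the statement above and Theorem 8.

Otherwise the quotient is linear in characteristic zero, and the identity component of its Zariski closure is not solvable. Over an algebraically closed field, that component surjects onto a simple adjoint group, and every such group has a split model over $\mathbb Q$. So Theorem 4 applies to a finite-index subgroup of $G$. ∎

*Proof of Corollary C.* Virtually nilpotent groups have polynomial word growth, so (1) follows from Theorem B.

For (2), we may assume that $G$ has a torsion-free nilpotent subgroup $H$ of finite index and of class $c$. Suppose that $c\ge2$. The last nontrivial term $\gamma_c(H)$ of the lower central series is characteristic and free abelian. Take $1\ne z\in\gamma_c(H)$. By the standard distortion estimate, the powers $z^j$ with $1\le j\le n^c$ have length $O(n)$. They have different divisibilities in $\gamma_c(H)$, so they lie in different orbits. Thus $\alpha_G\succeq\alpha_H\succeq n^c$.

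If $c=1$, apply Theorem A. We have $d=1$ exactly when $A\otimes\mathbb C$ is a multiple of a single character of degree one. Such a character is rational, so it takes values in $\{\pm1\}$. In all other cases $d\ge2$. ∎

## 6. Proof of Theorem D

**(1)** Let $H=\langle a,b\rangle$ be the integral Heisenberg group, and put $z=[a,b]$. Let $G=H\rtimes\langle t\rangle$, where $t$ has order $4$ and acts by $a\mapsto b$, $b\mapsto a^{-1}$. The conjugacy growth of $H$ is $\asymp n^2\log n$ [Ba].

A finite-index subgroup of $\operatorname{Aut}(G)$ preserves $H$ and acts trivially on $G/H$. Its image in $\mathrm{GL}(H/H')=\mathrm{GL}_2(\mathbb Z)$ centralises a quarter-turn, so it is finite. An automorphism of $H$ acting trivially on $H/H'$ has the form $a\mapsto az^i$, $b\mapsto bz^j$, and is inner. Thus each $\operatorname{Aut}(G)$-orbit meets boundedly many conjugacy classes of $H$. Hence $\alpha_G\succeq n^2\log n$.

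For the upper bound, it suffices to show that $B_G(n)\setminus H$ meets $O(n^2)$ conjugacy classes. Its elements have the form $ht^j$ with $1\le j\le3$ and $|h|\le n$. Conjugation by $u\in H$ adds $(1-t^j)\bar u$ to the image $\bar h\in\mathbb Z^2$. The matrix $1-t^j$ is nonsingular. So a conjugator of length $O(n)$ takes $ht^j$ to $z^ih_0t^j$, with $h_0$ in a fixed finite set. Then $z^i$ has length $O(n)$, which forces $|i|=O(n^2)$.

**(2)** Let $\mathcal G$ be the first Grigorchuk group, acting on the rooted binary tree $\mathcal T$. Its word growth is subexponential [Gri], so $\alpha_{\mathcal G}$ is subexponential. For the lower bound we use branching, as Fink [Fi] does for conjugacy growth.

Every automorphism of $\mathcal G$ is induced by conjugation in $\operatorname{Aut}(\mathcal T)$ [GS, LN]. Also, $\mathcal G$ is regular branch: it has a finite-index subgroup $\mathcal K$ such that $(x,y)\in\mathcal K$ for all $x,y\in\mathcal K$. Here $(x,y)$ acts as $x$ and $y$ on the two first-level subtrees.

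Let $f(n)$ count the conjugacy classes of $\operatorname{Aut}(\mathcal T)$ meeting $B_{\mathcal K}(n)$. Then $f\preceq\alpha_{\mathcal G}$. The homomorphism $\mathcal K\times\mathcal K\to\mathcal K$ is Lipschitz, and the class of $(x,y)$ determines the unordered pair of classes of $x$ and $y$. So for some integer $C\ge2$,
$$f(Cn)\ge f(n)(f(n)+1)/2.$$
Since $f(1)\ge2$, we get $f(C)\ge3$, and then $f(C^{j+1})\ge2(3/2)^{2^j}$. Thus $\alpha_{\mathcal G}\succeq\exp(n^\beta)$ with $\beta=\log2/\log C>0$.

**(3)** Every automorphism of $F$ is induced by conjugation by a homeomorphism of $[0,1]$ [Bri]. Choose $t\in F$ with $t(x)>x$ on $(0,1)$, and a dyadic point $p\in(0,1)$. Choose $a\in F$ with $a(x)>x$ on $(p,t(p))$ and $a(x)=x$ elsewhere. For $\varepsilon\in\{\pm1\}^n$, put
$$g_\varepsilon=\prod_{i=0}^{n-1}t^ia^{\varepsilon_i}t^{-i}.$$
The product telescopes to a word of length $O(n)$. The set of points moved by $g_\varepsilon$ has $n$ components, and the directions of motion on them, read from left to right, are $\varepsilon_0,\dots,\varepsilon_{n-1}$. Conjugation by a homeomorphism either preserves this sequence or reverses and negates it. The $g_\varepsilon$ therefore represent at least $2^{n-1}$ automorphism orbits. ∎
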